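\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\pb}{\bar\partial}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cE}{{\cal E}}
\newcommand{\dS}{{\rm d}S}
\begin{document}

\title{Complete One-Loop Spectrum of Curvature Energies of Stiff Membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-loop renormalization of a fluid membrane is extended from the tension and the bending rigidities to all local terms in the energy, with any number of curvatures and gradients, in any embedding dimension $d$. All eigenvalues of the infinite mixing matrix are found in closed form as sums of Casimir eigenvalues, together with their multiplicities. For $d=3$ they are integers. For an arbitrary polynomial perturbation in the mean and Gaussian curvatures, the counterterm is given explicitly, including its dependence on the tension. In particular, the modulus of the squared Gaussian curvature stiffens like $\kappa_{\rm eff}^{-5/3}$ while the bending rigidity $\kappa_{\rm eff}$ softens.
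\end{abstract}
\maketitle

A fluid membrane has no shear modulus and very little tension, so that its thermal fluctuations are controlled by curvature elasticity. Its local energy has the expansion
\begin{equation}\label{model}
E=\int\dS\left(\mu_0+\tfrac12\kappa_0H^2+\tfrac12\bar\kappa_0K\right)+\sum_F g_F\int\dS\,F .
\end{equation}
The first integral is the Canham-Helfrich energy \cite{CH}, with $H$ twice the mean curvature and $K$ the Gaussian curvature. The sum runs over the remaining scalars $F$ that are polynomial in the second fundamental form and its covariant derivatives. We say that $F$ has dimension $\Delta$ if it scales like $({\rm length})^{-\Delta}$. The surface is embedded in $d\ge3$ dimensions. For $d\ge4$ we require invariance under the group $G={\rm O}(d-2)$ acting on the normal directions. For $d=3$ we take $G$ to be trivial, so that asymmetric bilayers are included. Chiral terms, which contain the antisymmetric tensor of the surface, are also admitted.

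The renormalization of the Canham-Helfrich energy has long been known. At one loop \cite{PL,string,DL},
\begin{equation}\label{known}
\kappa_{\rm eff}=\kappa_0(1-d\,t),\qquad \mu_{\rm eff}=\mu_0[1+(d-2)t],\qquad t\equiv\frac{\ln(\Lambda L)}{4\pi\beta\kappa_0},
\end{equation}
where $\beta$ is the inverse temperature, $\Lambda$ the ultraviolet cutoff, and $L$ the size of the membrane. Borelli, Kleinert, and Schakel \cite{BKS} showed for $d=3$ that the ultraviolet divergences in the Monge parametrization reproduce the full nonlinear area and bending terms at arbitrary tilt. The three Canham-Helfrich couplings were later treated for general $d$ by heat-kernel \cite{SZ} and functional renormalization group methods \cite{CZ}. A different integration measure, with different results, has been advocated in Ref.~\cite{PH}. We use the conventional measure and, as in Ref.~\cite{BKS}, keep only the logarithmic divergences, which are the poles of dimensional regularization.

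These calculations omit the terms with $\Delta>2$. Such terms matter for strongly curved structures, for example cubic phases and membrane superstructures \cite{higher}. They have been proposed as a cause of smooth phases \cite{spiky}, and their influence on vesicle fluctuations has been studied in Ref.~\cite{AS}. To our knowledge, their own anomalous dimensions have not been determined. The difficulty is that all terms of equal dimension can mix, and their number grows rapidly with $\Delta$.

For nonlinear sigma models, the corresponding problem was raised by Kravtsov, Lerner, and Yudson \cite{KLY}. It was solved at one loop by Wegner for the $N$-vector model \cite{Wegner}, and by Candu, Mitev, and Schomerus for general symmetric spaces \cite{CMS}. We borrow from these works the idea of expressing pair contractions of holomorphic and antiholomorphic factors through Casimir operators. The use of ${\rm sl}(2)$ multiplets to organize derivatives is likewise standard \cite{sl2}. The sigma-model results do not apply to a membrane, however, whose fluctuation operator is of fourth order and whose metric fluctuates.

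To pose the problem precisely, we expand around the bending energy $E_0=\frac12\kappa_0\int\dS\,H^2$ and regard the tension as the coupling of $F=1$. To first order in $g_F$, the divergent part of the one-loop energy $(2\beta)^{-1}{\rm Tr}\ln E''$ amounts to the replacement
\begin{equation}\label{defD}
g_F\int\dS\,F\;\longrightarrow\;g_F\int\dS\,(F+t\,\cD F),
\end{equation}
with a linear operator $\cD$ that preserves $\Delta$. Two kinds of terms are redundant. The first are divergences of covariant currents. The second are terms that vanish by the shape equation $\delta E_0=0$, which can be removed by a local displacement of the surface. The anomalous dimensions $\gamma$ are the eigenvalues of $\cD$ on the space of scalars modulo redundant terms.

We describe the surface near a given point by a Monge field $\phi^i(x)$, $i=1,\dots,d-2$, over its tangent plane, so that $\phi$ and its gradient vanish at the origin. With $z=(x_1+ix_2)/\sqrt2$, $\partial=\partial_z$, and $\phi_{ab}=\partial^a\pb^b\phi$, we abbreviate
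\begin{equation}
p=\partial\phi,\qquad h=\partial\pb\phi,\qquad A=\partial^2\phi,\qquad B=\partial h=\pb A .
\end{equation}
At the origin, $H=2h$ and $K=h^2-A\cdot\bar A$. Covariant tensors at that point are polynomials in the $\phi_{ab}$ with $a+b\ge2$, where $\phi_{ab}$ has dimension $a+b-1$ and spin $a-b$. The bending energy reads
\begin{equation}\label{V}
\begin{split}
E_0&=2\kappa_0\int{\rm d}^2x\,[\,h^2-V+O(\phi^6)\,],\\
V&=h^2\,p\cdot\bar p+2(h\cdot p)(h\cdot\bar p)+\bar p^2\,h\cdot A+p^2\,h\cdot\bar A .
\end{split}
\end{equation}
The shape equation is therefore $\partial^2\pb^2\phi=O(\phi^3)$. It recursively expresses every $\phi_{ab}$ with $a,b\ge2$ by terms at least cubic in the remaining Taylor coefficients. These are unconstrained, and are of three types:
\begin{equation}
h,\qquad\text{left factors }\phi_{ab}\ (a\ge2,\ b\le1),\qquad\text{right factors }\phi_{ab}\ (a\le1,\ b\ge2).
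\end{equation}
We denote their numbers in a monomial by $m$, $n$, and $\bar n$, and set $N=m+n+\bar n$.

On the left and right factors we define
\begin{equation}\label{gen}
J_+\phi_{ab}=\phi_{a+1,b},\qquad J_0\phi_{ab}=(a-\tfrac12)\phi_{ab},\qquad J_-\phi_{ab}=a(a-2)\phi_{a-1,b},
\end{equation}
where $\phi_{ab}$ is set to zero for $a,b\ge2$. These operators are taken to annihilate $h$ and to act on products by the Leibniz rule. They generate an ${\rm sl}(2)$ algebra with Casimir operator $J_0(J_0-1)-J_+J_-$. A second, commuting copy $\bar J$ acts in the same way on the index $b$.

The left factors form a module of lowest weight $\frac32$ under $J$, a doublet under $\bar J$, and a vector under $G$. Modules of positive lowest weight are unitary, so the polynomials of degree $n$ in the left factors split into irreducible multiplets
\begin{equation}
\rho=(n,j,s,\lambda),\qquad j\in\tfrac32n+\{0,1,2,\dots\},\qquad s\in\{\tfrac12n,\tfrac12n-1,\dots\},\quad s\ge0 .
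\end{equation}
Here $j$ is the lowest weight under $J$, $s$ labels the $(2s+1)$-dimensional representation of $\bar J$, and $\lambda$ is a representation of $G$. Its Casimir eigenvalue $C_\lambda$ is normalized to $d-3$ for a vector. The right factors give multiplets $\bar\rho=(\bar n,\bar\jmath,\bar s,\bar\lambda)$, with the roles of $J$ and $\bar J$ interchanged.

Our aim is to show that the anomalous dimensions at dimension $\Delta$ are
\begin{equation}\label{main}
\boxed{\;\gamma=\tfrac12(2-\Delta)(\Delta+d-2)+c_\rho+c_{\bar\rho},\qquad c_\rho=j(j-1)+s(s+1)+\tfrac12C_\lambda-\tfrac12nd\;}
\end{equation}
with the following algebraic multiplicities. Take any $m\ge0$ and any two multiplets with $n,\bar n\ge1$ such that $W=\frac12(\Delta-m)$ satisfies
\begin{equation}\label{rule}
W-j\in\{-\bar s,-\bar s+1,\dots,\bar s\},\qquad W-\bar\jmath\in\{-s,-s+1,\dots,s\}.
\end{equation}
Each such choice contributes the eigenvalue (\ref{main}) once for every independent $G$-invariant in $\lambda\otimes\bar\lambda\otimes{\rm Sym}^m(\mathbb R^{d-2})$. For $\Delta\ge3$ this is the whole spectrum. For $\Delta\le2$ one must add the term $h^\Delta$, when $G$ allows it, with $c_\rho=c_{\bar\rho}=0$.

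We begin with a pointwise definition of $\cD$. Displace a solution of the shape equation by a normal vector field $\nu$, expand $\dS\,F$ to second order in $\nu$, and average with the Gaussian weight obtained from $E_0$. We write $\langle\cdots\rangle$ for the coefficient of $t$ in such an average. It is the residue density of a pseudodifferential operator, and is therefore local and independent of the coordinates \cite{Wod}. The result is a covariant scalar $\cD F$.

This operator preserves the redundant terms. Divergences are mapped to divergences, because variation and averaging commute with total derivatives. A term that vanishes by the shape equation is, up to a divergence, of the form $Y\cdot\cE$ with $\cE=\delta E_0/\delta\nu$. Its quadratic part is $Y_2\cdot\cE_0+Y_1\cdot\cE_1+Y_0\cdot\cE_2$, where the subscripts give the order in $\nu$. The first term vanishes on the background. In the second, $\cE_1$ cancels the propagator and leaves no logarithm. In the third, $\langle\cE_2\rangle$ is the first variation of the one-loop divergence of $E_0$ itself. By covariance and dimension, that divergence is a combination of $E_0$ and the topological term $\int\dS\,K$, so its variation vanishes as well. (It does not depend on how displacements are parametrized. A change like the one made next multiplies $E_0''$ by matrices without derivatives and adds an operator of first order, and neither produces a logarithm.)

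To evaluate $\cD F$ we pass to Monge variables. The horizontal part of $\nu$ is $\xi_\mu=-\partial_\mu\phi\cdot\psi+O((\partial\phi)^3)$, where $\psi$ is the first-order change of the height at fixed $x$. The second-order change of the height is
\begin{equation}
\chi=-\xi_\mu\partial_\mu\psi-\tfrac12\xi_\mu\xi_\sigma\partial_\mu\partial_\sigma\phi .
\end{equation}
Power counting gives $\langle\psi\psi\rangle=\langle\psi\,\partial_\mu\psi\rangle=0$ everywhere, so that $\langle\chi\rangle=0$. Write $\dS\,F={\rm d}^2x\,\cF$. The displaced density is $\det(1+\partial\xi)$ times the new Monge density at $x+\xi$. Since $\xi_\mu=0$ and $\partial_\mu\xi_\mu=-2h\cdot\psi$ at the origin, we find there
\begin{equation}\label{DF}
\cD F=\tfrac12\langle\delta^2\cF\rangle-2h\cdot\langle\psi\,\delta\cF\rangle ,
\end{equation}
with variations taken under $\phi\to\phi+\psi$. The last term comes from a total derivative, so the integrated counterterm agrees with that of the Monge parametrization at any tilt.

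At the origin, a correlation function of two $\psi$'s with $r$ derivatives in total is an even polynomial of dimension $r-2$ in the factors. It is thus at least quadratic in them unless $r=2$. To compute it we use plane waves $e^{kz+\bar k\bar z}$, for which $k\bar k=-\frac12{\bf k}^2$ and the free propagator is $1/(4\beta\kappa_0k^2\bar k^2)$. A monomial in $k$ and $\bar k$ has a logarithmically divergent integral only if it is $1/k\bar k$, which gives $-\ln(\Lambda L)/\pi$. In particular,
\begin{equation}\label{free}
\langle\partial_\mu\psi^i\,\partial_\sigma\psi^j\rangle=-\langle\psi^i\,\partial_\mu\partial_\sigma\psi^j\rangle=\delta^{ij}\delta_{\mu\sigma}.
\end{equation}

Let $F$ have definite $m$, $n$, and $\bar n$. We first treat the terms of (\ref{DF}) in which $\cF$ is differentiated with respect to the slope $v_\mu=\partial_\mu\phi$. These are fixed by rotational invariance. Under $\delta\phi=\theta_\mu x_\mu+(\theta_\mu\cdot\phi)\partial_\mu\phi$, the density changes by $\partial_\mu[(\theta_\mu\cdot\phi)\cF]$. At a point with $\phi=0$ this means $\delta\cF=(\theta_\mu\cdot v_\mu)\cF$, while $\delta v_\mu=\theta_\mu+O(v^2)$. The Cartesian derivatives of order $r\ge2$ change by
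\begin{equation}
\delta\phi_{\mu_1\cdots\mu_r}=(\theta_\sigma\cdot\phi_{\mu_1\cdots\mu_r})\,v_\sigma+\sum_{e=1}^r(\theta_\sigma\cdot v_{\mu_e})\,\phi_{\mu_1\cdots\sigma\cdots\mu_r}+\cdots,
\end{equation}
where $\sigma$ replaces $\mu_e$, and the omitted terms are bilinear in derivatives of order two or more. Setting $v=0$ shows that $\partial\cF/\partial v$ has at least $N+1$ factors. Contractions of a slope with a factor therefore produce at least $N+2$ factors. Next apply $\partial^2/\partial\theta^i_\sigma\partial v^i_\sigma$ to the same identity before setting $v=0$. A factor with $r$ derivatives is then multiplied by $2+(d-2)r$, and the $r$'s add up to $\Delta+N$. With (\ref{free}), the contraction of two slopes becomes
\begin{equation}\label{tad}
\frac12\frac{\partial^2\cF}{\partial v_\sigma^i\partial v_\sigma^i}=\tfrac12\left[(d-2)(2-\Delta)-Nd\right]F+\cdots,
\end{equation}
where the dots stand for terms with more than $N$ factors. To the same accuracy, the last term of (\ref{DF}) equals $2mF$.

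It remains to contract two factors of $F$. We need these contractions only to second order in the background, where we may use $\pb B=\partial\bar B=0$. They are given by one insertion of $V$:
\begin{equation}\label{bubble}
\langle\psi^i_{ab}\,\psi^j_{a'b'}\rangle=-{\rm Res}\left[k^{a-2}\,\bar k^{b-2}\,l^{a'-2}\,\bar l^{\,b'-2}\,\Gamma^{ij}\right],\qquad k+l=\partial,\quad\bar k+\bar l=\pb .
\end{equation}
The derivatives act on the background fields in $\Gamma$, and Res denotes the coefficient of $1/k\bar k$ in the expansion at large $k$ and $\bar k$. The vertex $\Gamma$ is half the second variation of $V$,
\begin{align}\label{Gamma}
\Gamma^{ij}={}&k\bar kl\bar l\,P^{ij}-kl\,(\bar kM^{ij}+\bar lM^{ji})-\bar k\bar l\,(k\bar M^{ij}+l\bar M^{ji})+(k\bar l+l\bar k)\,T^{ij}\nonumber\\
&+\delta^{ij}\left[\bar k\bar l\,h\cdot A+kl\,h\cdot\bar A+\tfrac12(k\bar l+l\bar k)(kl\,\bar p^2+\bar k\bar l\,p^2)\right]\nonumber\\
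&-k^2\bar l\,h^i\bar p^j-l^2\bar k\,\bar p^ih^j-\bar k^2l\,h^ip^j-\bar l^{\,2}k\,p^ih^j ,
\end{align}
with
\begin{align}
P^{ij}&=\delta^{ij}p\cdot\bar p+p^i\bar p^j+\bar p^ip^j,\qquad T^{ij}=\tfrac12\delta^{ij}h^2+h^ih^j,\nonumber\\
M^{ij}&=\delta^{ij}h\cdot\bar p+h^i\bar p^j+\bar p^ih^j+\bar A^ip^j .
\end{align}
In the next formulas, a product $xy$ of two normal vectors without a dot means the tensor $x^iy^j$, and $\delta$ is the unit tensor. We introduce
\begin{align}
\Omega(xy)&=\delta\,x\cdot y-yx,\nonumber\\
U&=T-\partial(h\bar p)-\pb(ph)=\tfrac12\delta\,h^2-hh-B\bar p-p\bar B .
\end{align}

The operation Res factorizes into a holomorphic and an antiholomorphic part. For a monomial in $k$ and $l$, the coefficient of $1/k$ vanishes unless exactly one of the two exponents is negative. It then equals the residue at $k=0$, or minus the residue in $l$ at $l=0$. Since $\Gamma$ is a polynomial, it follows at once that \emph{two left factors have no contraction at this order, and neither do two right factors}. Three cases are left.

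For a left and a right factor, the only poles are at $l=0$ and $\bar k=0$, and they are at most double. We insert $k=\partial-l$ and $\bar l=\pb-\bar k$ in (\ref{Gamma}) and drop $l^2$ and $\bar k^2$. This gives $\Gamma=\Gamma_{00}+l\Gamma_{10}+\bar k\Gamma_{01}+l\bar k\Gamma_{11}$, with
\begin{align}\label{coef}
\Gamma_{00}&=\partial\pb U=(\Omega-3)B\bar B-(\partial B)\bar A-A\,\pb\bar B,\nonumber\\
\Gamma_{10}&=\delta\,\partial(h\cdot\bar A)-\pb\left[U+\partial(\bar ph+p\bar A)\right]=\Omega(B\bar A)-A\,\pb\bar A,\nonumber\\
\Gamma_{01}&=\Omega(A\bar B)-(\partial A)\bar A,\nonumber\\
\Gamma_{11}&=2U+\partial\pb P+\partial(p\bar A-\bar Ap-\delta\,h\cdot\bar p)+\pb(A\bar p-\bar pA-\delta\,h\cdot p)\nonumber\\
&=(\Omega+3)A\bar A .
\end{align}
Here $\Gamma_{01}$ is the conjugate transpose of $\Gamma_{10}$. All slopes and all factors $h$ have canceled.

The left factors are the Taylor coefficients of $A(z,\bar z)$, which is linear in $\bar z$. The right factors are those of $\bar A(w,\bar w)$, which is linear in $w$. Summing (\ref{bubble}) over both inserts the exponential
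$e^{kz+\bar k\bar z+lw+\bar l\bar w}=e^{z\partial+\bar w\pb}\,e^{-lu+\bar k\bar u}$, where $u=z-w$. Hence
\begin{equation}
\langle\delta A(z,\bar z)\,\delta\bar A(w,\bar w)\rangle=\left[\Gamma_{11}+\bar u\,\Gamma_{10}-u\,\Gamma_{01}-u\bar u\,\Gamma_{00}\right](z,\bar w).
\end{equation}
We substitute $A(z,\bar w)=A(z,\bar z)-\bar uB(z)$ and $\bar A(z,\bar w)=\bar A(w,\bar w)+u\bar B(\bar w)$. The terms containing both $u$ and $\bar u$ cancel, and we obtain
\begin{equation}\label{LR}
\langle\delta A(z,\bar z)\,\delta\bar A(w,\bar w)\rangle=(\Omega-X-\bar X)\,A(z,\bar z)\bar A(w,\bar w),
\end{equation}
where
\begin{equation}
-X=u^2\partial_z\partial_w+u\partial_z+3u\partial_w+\tfrac32,\qquad
-\bar X=\bar u^2\partial_{\bar z}\partial_{\bar w}-3\bar u\partial_{\bar z}-\bar u\partial_{\bar w}+\tfrac32 .
\end{equation}
The generators $J_+,J_0,J_-$ of (\ref{gen}) act on $A$ as $\partial_z$, $z\partial_z+\frac32$, $z^2\partial_z+3z$. On $\bar A$ they act as $\partial_w$, $w\partial_w-\frac12$, $w^2\partial_w-w$. Therefore
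\begin{equation}\label{cross}
X=2J_0\otimes J_0-J_+\otimes J_--J_-\otimes J_+ ,
\end{equation}
and likewise for $\bar X$. This is the cross term of the Casimir operator, which is what makes the problem solvable.

For a left factor and $h$, there is a simple pole at $l=0$. At that point
\begin{equation}
\Gamma|_{l=0}=\bar l\left\{\partial U+\bar k\left[\delta\,h\cdot A-\partial(hp+A\bar p)\right]\right\},
\end{equation}
so the pole at $\bar l=0$ is absent. Taking the residue at $\bar k=0$, we find
\begin{equation}\label{Lhfull}
\begin{split}
\langle\delta A(z,\bar z)\,\delta h(0)\rangle=\Big\{&(\Omega-1)Ah-Bp-(\partial A)\bar p\\
&+\bar z\left[(\Omega-2)Bh-(\partial B)\bar p-A\bar B\right]\Big\}(z,0).
\end{split}
\end{equation}
Up to left factors, $h(z,0)=h(0)$, $\bar p(z,0)=zh(0)$, and $p(z,0)=0$. Thus
\begin{equation}\label{Lh}
\langle\delta A(z,\bar z)\,\delta h(0)\rangle=(\Omega-1-z\partial_z-\bar z\partial_{\bar z})\,A(z,\bar z)\,h(0)+\text{terms without }h .
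\end{equation}
The operator $1+z\partial_z+\bar z\partial_{\bar z}$ measures the dimension of the left factor. The conjugate formula holds for right factors.

For two factors $h$, only the term with $T$ and the last line of (\ref{Gamma}) contribute. At the origin they give
\begin{equation}\label{hh}
\langle\delta h\,\delta h\rangle=U+U^{\rm T}=(\Omega-1)\,hh .
\end{equation}

We now collect the contributions. Call one monomial higher than another if it has more factors, or equally many factors but fewer $h$'s. By (\ref{tad}), (\ref{LR}), (\ref{Lh}), and (\ref{hh}), $\cD F$ equals $\cD_0F$ plus higher terms, where
\begin{equation}\label{D0}
\begin{split}
\cD_0={}&\tfrac12\left[(d-2)(2-\Delta)-Nd\right]+2m-\tfrac12m(m-1)-m(\Delta-m)\\
&+{\sum}'\Omega-\sum(X+\bar X)
\end{split}
\end{equation}
preserves $m$, $n$, and $\bar n$. The last sum runs over left-right pairs. The primed sum runs over all pairs except the left-left and right-right ones. In other words, $\cD$ is block triangular with diagonal part $\cD_0$.

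The Casimir operator of $G$ on $r$ vectors is $r(d-3)-2\sum\Omega$, with the sum taken over all pairs. We apply this to the invariant $F$ as a whole, and then to its left and right factors separately. Subtracting the results gives
\begin{equation}\label{Om}
{\sum}'\Omega=\tfrac12\left[m(d-3)+C_\lambda+C_{\bar\lambda}\right].
\end{equation}
Similarly, by (\ref{cross}), $\sum X$ is the total Casimir operator of $J$ minus those of the left and right factors. A scalar has $J_0=\bar J_0=W$, so that
\begin{equation}\label{XX}
\begin{split}
\sum(X+\bar X)={}&2W(W-1)-J_+J_--\bar J_+\bar J_-\\
&-j(j-1)-s(s+1)-\bar\jmath(\bar\jmath-1)-\bar s(\bar s+1).
\end{split}
\end{equation}
When (\ref{Om}) and (\ref{XX}) are inserted in (\ref{D0}), the explicit dependence on $m$ drops out. We are left with
\begin{equation}\label{D0final}
\cD_0=\tfrac12(2-\Delta)(\Delta+d-2)+c_\rho+c_{\bar\rho}+J_+J_-+\bar J_+\bar J_- .
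\end{equation}

The final step is to divide out the divergences. Because $\cD$ is triangular, its spectrum on the quotient is that of $\cD_0$ on the scalars modulo the lowest parts of all divergences. We must therefore determine these lowest parts.

A current has components $I$ and $\tilde I$ of spin $+1$ and $-1$. Its divergence is $\bar J_+I+J_+\tilde I$ plus higher terms. Indeed, differentiating $h$ turns it into $B$ or $\bar B$, while the shape equation and the dependence on the slope, treated as above, increase $N$.

Call a polynomial mixed if each of its terms has $n,\bar n\ge1$. Apart from the indices of $G$, a product $\rho\otimes\bar\rho$ is the tensor product of a $J$-module $j\otimes\bar s$ and a $\bar J$-module $\bar\jmath\otimes s$. On the first of these $J_+$ is injective, because it is injective on the lowest-weight module $j$ and triangular on the finite-dimensional factor. Counting states shows that its cokernel has one state at each of the weights $j-\bar s,\dots,j+\bar s$. The same holds for $\bar J_+$ on the second module. Consequently, the mixed scalars modulo the expressions $\bar J_+I+J_+\tilde I$ are counted by the rule (\ref{rule}). On this quotient the last two terms of (\ref{D0final}) vanish, which leaves (\ref{main}).

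Since $J_+$ and $\bar J_+$ act injectively on different tensor factors, the only mixed solutions of $\bar J_+I+J_+\tilde I=0$ are $(I,\tilde I)=(J_+Z,-\bar J_+Z)$, with a unique mixed scalar $Z$. Let ${\cal N}_0$ be the number of independent mixed scalars of dimension $\Delta-2$, and ${\cal N}_1$ that of mixed currents of dimension $\Delta-1$. We have then found exactly ${\cal N}_1-{\cal N}_0$ independent lowest parts.

Every left factor has spin at least one, with equality only for $B$. The only unmixed scalars are therefore the powers of $h$, which must be even if $d\ge4$. By (\ref{D0final}), $h^\Delta$ has the eigenvalue (\ref{main}) with $c_\rho=c_{\bar\rho}=0$. Unmixed currents exist only if $\Delta\ge3$ and $f=h^{\Delta-2}$ is allowed. There are then two of them, the gradient and the curl of $f$. We set $\eta=1$ in this case, and $\eta=0$ otherwise.

The gradient of $f$ gives one further relation. For $\Delta\ge4$, the lowest part of $\nabla^2f$ is proportional to $B^i\bar B^j\,\partial^2f/\partial h^i\partial h^j$. This has $n=\bar n=1$ and $W=2$, and is nonzero in the above quotient. To see this, note that in each of the two modules the image at weight 2 is spanned by the sum of the two basis states, whereas $B\bar B$ involves only one of them. For $\Delta=3$, which requires $d=3$, the shape equation $\nabla^2H+\frac12H(H^2-4K)=0$ gives $\nabla^2f\propto hA\bar A$. This has $n=\bar n=W=1$ and is also nonzero in the quotient.

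There are no other relations. The curls of $f$ and of the ${\cal N}_0$ mixed scalars are exactly conserved, and their lowest parts show that they are linearly independent. The space of divergences thus has dimension at most $({\cal N}_1+2\eta)-({\cal N}_0+\eta)$, which is the number of relations already found. Finally, $c_\rho=0$ for $n=1$. For $\Delta\ge3$, the extra relation therefore removes one copy of the same eigenvalue that $h^\Delta$ adds, and it is present exactly when $h^\Delta$ is allowed. This completes the derivation of (\ref{main}) and of the multiplicities.

We now specialize to physical membranes, $d=3$, where $\Omega=C_\lambda=0$. The number of multiplets $(n,j,s)$ is the coefficient of $y^nx^j\bar x^{-s}$ in
\begin{equation}
(1-x)(1-\bar x)\prod_{a\ge2}\;\prod_{b=0,1}\left(1-y\,x^{a-1/2}\,\bar x^{\,b-1/2}\right)^{-1}.
\end{equation}
Since $j$, $s$, and $\frac32n$ are either all integers or all half-odd integers, \emph{every anomalous dimension is an integer}.

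Equation (\ref{rule}) implies $3s\le j\le W+\bar s$ and $3\bar s\le\bar\jmath\le W+s$. It follows that $s\le\frac12W$ and $j\le\frac32W$. For $n\ge2$ we have $W\ge2$ and
\begin{equation}
0<c_\rho\le j(j-1)+s(s+1)-3\max(1,s)\le\tfrac52W(W-1),
\end{equation}
because the middle expression increases with $j$ and $s$. For every $\Delta\ge2$ we conclude that
\begin{equation}\label{bounds}
-\tfrac12(\Delta-2)(\Delta+1)\;\le\;\gamma\;\le\;\tfrac14(\Delta-2)(3\Delta-2).
\end{equation}
Up to $\Delta=7$, the only multiplets needed are $(1,\frac32,\frac12)$, $(2,3,1)$, $(2,4,0)$, $(2,5,1)$, and $(3,\frac92,\frac32)$, with $c_\rho=0,5,9,19,15$. They give the spectrum
\begin{equation}
\begin{array}{c|l}
\Delta&\gamma\\\hline
0&1\\
1&1\\
2&0,\,0\\
3&-2\\
4&-5,\,-5,\,5\\
5&-9,\,-9,\,-4,\,-4,\,1\\
6&-14,\,-14,\,-9,\,-9,\,-4,\,-4,\,0,\,0,\,16\\
7&-20,\,-20,\,-15,\,-15,\,-10,\,-10,\,-6,\,-6,\,0,\,0,\,10,\,14,\,14 .
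\end{array}
\end{equation}

For terms without gradients we can give the counterterm itself. They are spanned by $h^mq^n$, where $h=\frac12H$, $q=A\bar A=\frac14H^2-K$, and $\Delta=m+2n$. Here $N=\Delta$ is maximal, and the terms without $h$ in (\ref{Lh}) vanish at $z=\bar z=0$, so there are no higher terms. The contractions involved have dimension at most two. The shape equation therefore plays no role, and the tension enters only linearly. Its effect is to add $-\mu_0/4\kappa_0$ to $T$, and hence $-\mu_0/2\kappa_0$ to both $\langle\delta h\,\delta h\rangle$ and $\langle\delta A\,\delta\bar A\rangle$. For an arbitrary background and arbitrary tension we obtain
\begin{equation}\label{HK}
\begin{split}
\cD(h^mq^n)={}&\left[1-\tfrac12\Delta(\Delta-1)+5n(n-1)\right]h^mq^n\\
&-\frac{\mu_0}{4\kappa_0}\left[m(m-1)\,h^{m-2}q^n+2n^2\,h^mq^{n-1}\right].
\end{split}
\end{equation}
The lower bound in (\ref{bounds}) is attained by $h^\Delta$, and for even $\Delta$ the upper bound is attained by $q^{\Delta/2}$.

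These formulas contain the known results. At $\Delta=0$, Eq.~(\ref{main}) gives $\gamma=d-2$, the renormalization of the tension in (\ref{known}). At second order in $\phi$, the divergence of ${\rm Tr}\ln E_0''$ is the contraction (\ref{tad}) with $N=\Delta=2$. It equals $-d$ and reproduces $\kappa_{\rm eff}$. For $d=3$ these are the two coefficients of Ref.~\cite{BKS}. Equation (\ref{HK}) also gives $\cD K=0$, as the Gauss-Bonnet theorem demands, and $\cD(\frac12\kappa_0H^2)=-\mu_0$, as follows from differentiating the one-loop corrections in (\ref{known}) with respect to $\kappa_0$.

The new coefficients can be checked independently on the sphere and the cylinder, whose fluctuation spectra are known \cite{OH}. On the unit sphere at zero tension, a normalized mode with $-\nabla^2\nu=e\nu$ has variance $1/[\beta\kappa_0e(e-2)]$. Its coefficient in the quadratic part of $\int\dS\,h^m$ is
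\begin{equation}
1-m+\tfrac12e+\tfrac18m(m-1)(e-2)^2 .
\end{equation}
Summing with the asymptotic mode density ${\rm d}e$ gives the logarithm $4\pi t\,[1-\frac12m(m-1)]$, in agreement with (\ref{HK}).

The unit cylinder is stationary for $\mu_0=\frac12\kappa_0$. Its inverse propagator is $\beta\kappa_0({\bf k}^4-2k_\perp^2+1)$, and $\delta K=k_\parallel^2\nu$, where $k_\parallel$ and $k_\perp$ are the axial and azimuthal wave numbers. The divergence of the average of $K^2$ is therefore
\begin{equation}
\frac1{\beta\kappa_0}\int\frac{{\rm d}^2k}{(2\pi)^2}\,\frac{2k_\parallel^4k_\perp^2}{{\bf k}^8}=\frac t4 .
\end{equation}
Equation (\ref{HK}), applied to $K^2=h^4-2h^2q+q^2$ at $h^2=q=\frac14$, gives the same coefficient, $\frac1{16}(-5+10+5)-\frac38=\frac14$.

The gradient terms are tested by the requirement that redundant terms remain redundant. At cubic order, $hB\bar B=\frac12\pb(h^2B)$ is a divergence. From (\ref{tad}), (\ref{coef}), and (\ref{Lhfull}) we find at that order
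\begin{equation}
\cD(hB\bar B)=-9\,hB\bar B-\pb(hA\bar B)-\partial(h\bar AB),
\end{equation}
which is again a divergence.

Integrating (\ref{defD}) with the running rigidity sums the leading logarithms. The coupling of an eigenoperator of $\cD$ behaves as
\begin{equation}\label{run}
g_{\rm eff}=g_F\left(\frac{\kappa_0}{\kappa_{\rm eff}}\right)^{\gamma/d}.
\end{equation}
Consider a symmetric bilayer without tension in $d=3$. A product of couplings with dimensions $\Delta_i$ can only generate terms with $\Delta-2=\sum_i(\Delta_i-2)$, so the one-loop flow of the quartic moduli is exactly linear. The moduli of $H^4$ and $H^2(H^2-4K)$ soften like $\kappa_{\rm eff}^{5/3}$. That of $(H^2-4K)^2$ stiffens like $\kappa_{\rm eff}^{-5/3}$. The latter fixes the coefficient of $K^2$, and is the only quartic modulus that contributes on the minimal surfaces of cubic phases.

For $q^n$ with $n\ge2$, the anomalous dimension $\gamma=(n-1)(3n-1)$ formally outweighs the canonical irrelevance when $3n-1>8\pi\beta\kappa_{\rm eff}$. This is the membrane counterpart of the high-gradient problem of sigma models \cite{KLY,Wegner}. Higher loops need not be small in that regime, and we do not infer an instability. We have also not decided whether $\cD$ has Jordan blocks among the gradient terms. These would multiply (\ref{run}) by powers of $\ln(\kappa_0/\kappa_{\rm eff})$ without changing the exponents.

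To summarize, the one-loop anomalous dimensions of all local terms in the energy of a fluid membrane are given, in every embedding dimension, by the single formula (\ref{main}) with the selection rule (\ref{rule}). The Canham-Helfrich terms occupy the lowest levels of this spectrum. For a membrane in three dimensions, the counterterm of any polynomial perturbation in $H$ and $K$ follows from (\ref{HK}).

\end{document}
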